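# Phylogenetic mixtures: A short proof of reconstruction in the large-tree limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the sites of an alignment evolve on different trees, the data follow a phylogenetic mixture. Mossel and Roch proved that the trees of a typical mixture with many leaves can be recovered in polynomial time from sequences of polynomial length. We give a short proof of their theorem. One explicit statistic, evaluated on two sites, decides whether those sites come from the same tree. Apart from elementary facts, the proof uses only the Azuma–Hoeffding inequality. The algorithm is deterministic, and "typical" becomes an explicit condition on the topologies.

## 1. Introduction

Evolutionary histories are usually inferred from aligned molecular sequences [19]. The standard model treats the columns of the alignment, called *sites*, as independent runs of a Markov process on a tree. It has three ingredients:

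- *A rate matrix* $Q$, which governs substitutions between the letters of a finite alphabet.
- *A binary tree* $T$, whose $n$ leaves are the observed species.
- *Branch lengths* $w_e$, which say how long the substitution process runs on each edge.

The reconstruction problem asks for the topology of $T$, given $k$ sites observed at the leaves. For one tree this problem is well understood. Different parts of a genome can have different histories, however. This leads to *mixtures*, in which each site evolves on one of several trees and the choice is hidden.

Mossel and Roch [15] showed that a mixture of large trees can typically be reconstructed efficiently. They deduced that such mixtures are identifiable and that their components are far apart in total variation. Here we reprove all three results, under the same hypotheses, by a shorter argument.

### 1.1. Related work

Mixtures are not identifiable in general [12, 23]. Algebraic methods give generic identifiability for several families, including mixtures of large trees that share suitable splits [9, 18]. To our knowledge, the proof in [15] is the only previous proof of the reconstruction theorem considered here.

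The plan of first clustering the sites and then treating each cluster as unmixed data is due to Mossel and Roch [15, 16]. Steel and Székely [22] had earlier used sums over nearby pairs of leaves to tell two known trees apart. We keep both ideas. Our contribution is the statistic (3), which compares two sites directly, and its analysis through the overlap (5).

The other ingredients have precedents.

- Clustering by pairwise scores is familiar for Gaussian mixtures and mixtures of product distributions [2, 24]. Kernels that detect differences in covariance are studied in [5].
- Lemma 3.6 belongs to the line of work of Marton [11], Kontorovich [10] and Shriver [21]. It is a version for leaf observations of Shriver's Theorem 1, and the sums $\delta_v$ in its proof are the leaf analogue of his descendant generating function.
- The two facts in Lemma 3.3 are classical. They are well known from balanced minimum evolution [17, 20].
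- Unmixed reconstruction is standard [6, 7], and [15] quotes it from [6]. Lemma 5.1 is a variant of recursive grouping with quartet tests [1, 4].

We prove each of these lemmas in the form needed.

## 2. Definitions and results

### 2.1. Basic definitions

**Phylogenies.** A *phylogeny* $T$ is a tree with all internal vertices of degree 3, leaves labelled bijectively by $X=[n]$, and positive edge weights $w_e$. Its *topology* is the labelled tree without the weights. We identify leaves with their labels. For vertices $u,v$, let $d_T(u,v)$ be the total weight of the path between them and $h_T(u,v)$ its number of edges. We write $\mathbb Y^{(n)}_{f,g}$ for the phylogenies on $[n]$ with all weights in $[f,g]$.

**GTR model.** Fix an $r\times r$ rate matrix $Q$ with positive off-diagonal entries, reversible with respect to a positive probability vector $\pi$. Scale $Q$ so that its second largest eigenvalue is $-1$. To generate a site on $T$, draw a state from $\pi$ at some root and propagate it outward, using the transition matrix $e^{w_eQ}$ independently on each edge $e$. By reversibility the root is immaterial. The law of the leaf states $s=(s_a)_{a\in X}$ is denoted $\mathcal D_l[T,Q]$.

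**Mixed model.** A *$\Theta$-mixture* $(\mathbb T,\nu,Q)$ consists of phylogenies $\mathbb T=(T_1,\dots,T_\Theta)$ on $X$ and a probability vector $\nu$ on $[\Theta]$. The sites $s^1,\dots,s^k$ are independent. Site $i$ has a hidden label $N^i\sim\nu$ and is then drawn from $\mathcal D_l[T_{N^i},Q]$. The law of one site is denoted $\mathcal D_l[(\mathbb T,\nu,Q)]$. As in [15], $Q$ and $\Theta$ are fixed and known.

**Some notation.** We abbreviate $d_\theta=d_{T_\theta}$, $h_\theta=h_{T_\theta}$ and $\mathcal D_\theta=\mathcal D_l[T_\theta,Q]$. The sum $\sum_{a\ne b}$ runs over ordered pairs of distinct leaves. Implied constants, and the meaning of "$n$ large", depend only on $Q$, $\Theta$ and the parameters $f,g,\underline\nu$ below.

### 2.2. Main results

**Assumption 1.** Fix $0<f\le g<\infty$ and $\underline\nu>0$. We consider the set $\mathcal M_n$ of $\Theta$-mixtures with $T_\theta\in\mathbb Y^{(n)}_{f,g}$ and $\nu_\theta\ge\underline\nu$ for every $\theta$.

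A Borel probability measure on $\mathcal M_n$ is *permutation-invariant* if it is preserved by relabelling the leaves of $T_1,\dots,T_\Theta$ with any $\Theta$ permutations of $X$, one for each tree.

The following are Theorems 1–3 of [15], with explicit rates in place of $o(1)$. The sets $A_n$ are the same in all three, and $p$ is a positive integer depending only on $f$ and $Q$.

**Theorem 1 (Tree identifiability).** *There are Borel sets $A_n\subseteq\mathcal M_n$ such that:*

1. *Every sequence of permutation-invariant measures $\lambda_n$ on $\mathcal M_n$ satisfies $\lambda_n[A_n]=1-O(1/n)$.*
2. *Two mixtures in $\bigcup_nA_n$ with the same site distribution have the same topologies, up to the order of the components.*

**Theorem 2 (Tree distance).** *For every mixture in $A_n$ and all $\theta\neq\theta'$,*
$$\|\mathcal D_\theta-\mathcal D_{\theta'}\|_{\rm TV}\ge 1-\exp(-\Omega(n^{1/p})).$$

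**Theorem 3 (Tree reconstruction).** *There are Borel sets $A_n\subseteq\mathcal M_n$ such that:*

1. *Every sequence of permutation-invariant measures $\lambda_n$ on $\mathcal M_n$ satisfies $\lambda_n[A_n]=1-O(1/n)$.*
2. *For every mixture in $A_n$, a deterministic polynomial-time algorithm recovers all $\Theta$ topologies from $k=\lceil n^{36g+5}\rceil$ sites, except with probability $\exp(-\Omega(n^{1/p}))$.*

Theorem 3 is the main result. The other two follow from its proof.

### 2.3. Proof overview

**Clustering statistic.** As in [13, 15], take a real vector $z$ with $Qz=-z$ and $\sum_x\pi_xz_x^2=1$. Put $\sigma_a=z_{s_a}$ and $Z=\max_x|z_x|$. Rooting $T_\theta$ at $a$ shows that, under $\mathcal D_\theta$,
$$
\mathbb E[\sigma_a\sigma_b]=\sum_x\pi_xz_x\big(e^{d_\theta(a,b)Q}z\big)_x=e^{-d_\theta(a,b)}=:q_\theta(a,b).\tag{1}
$$
Under the mixture, the mean of $\sigma_a\sigma_b$ is therefore $q(a,b):=\sum_\theta\nu_\theta q_\theta(a,b)\le1$.

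The matrix $e^{fQ}$ has positive entries. We can thus fix a positive integer $p$ so large that $\beta=2^{-1/p}$ satisfies
$$
e^{-f}\le\beta,\qquad\text{any two rows of }e^{fQ}\text{ are within total variation distance }\beta.\tag{2}
$$
The second property passes to $e^{tQ}=e^{(t-f)Q}e^{fQ}$ for all $t\ge f$, since the rows of this matrix are averages of rows of $e^{fQ}$.

For two sites $s,s'$, with transforms $\sigma,\sigma'$, define
$$
\mathcal U(s,s')=\sum_{a\ne b}q(a,b)^p\,\sigma_a\sigma_b\,\sigma'_a\sigma'_b.\tag{3}
$$
The weights involve only the mixture correlations $q$, so they can be estimated before any site has been classified. We will use the constant
$$
\kappa=\tfrac17\,\underline\nu^{\,p}e^{-4g(p+2)}.\tag{4}
$$

**Prior work.** The statistic in [15] looks at one site and is built for one component. Its construction finds the close pairs of leaves, keeps a random subset of logarithmic size, proves approximate independence at distance $\log\log n$, and assigns the pairs to components by four-leaf correlations. None of these steps is needed for (3). Comparing two sites removes the need to know which pair belongs to which tree. The power $p$ makes the statistic Lipschitz, which replaces both sparsification and approximate independence.

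**High-level construction.** Define the *overlap* of two topologies by
$$
R(T,T')=\sum_{a\ne b}2^{-h_T(a,b)-h_{T'}(a,b)}.\tag{5}
$$
Call a mixture in $\mathcal M_n$ *separated* if $R(T_\theta,T_{\theta'})\le\kappa^pn$ for all $\theta\ne\theta'$. The proof has three steps.

1. Almost all mixtures are separated (Lemma 3.4).
2. In a separated mixture, $\mathcal U$ has mean at least $7\kappa n$ on two sites from one tree, and at most $\kappa n$ on sites from different trees (Lemma 3.5). It is concentrated around these means (Lemma 3.7).
3. Thresholding an estimate of $\mathcal U$ at $4\kappa n$ classifies all sites (Lemma 4.1). Each class then yields its tree (Lemma 5.1).

## 3. Main lemmas

From now on $n$ is large, and
$$\varepsilon=n^{-18g-2},\qquad k=\lceil n\varepsilon^{-2}\rceil=\lceil n^{36g+5}\rceil.$$

### 3.1. A useful lemma

**Lemma 3.1 (Azuma–Hoeffding inequality [3, 8]).** *If $M_0,\dots,M_m$ is a martingale with $|M_j-M_{j-1}|\le c_j$, then for all $t>0$,*
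$$\mathbb P\big[|M_m-M_0|\ge t\big]\le2\exp\Big(-\frac{t^2}{2\sum_jc_j^2}\Big).$$

### 3.2. Large-sample asymptotics

Let $\mathcal K_\theta=\{i\in[k]:N^i=\theta\}$. Let $\hat q(a,b)$ be the average of $\sigma^i_a\sigma^i_b$ over all $i\in[k]$, and $\hat q_\theta(a,b)$ its average over $i\in\mathcal K_\theta$.

**Lemma 3.2 (Accuracy of the estimates).** *Except with probability $e^{-\Omega(n)}$, every $\mathcal K_\theta$ is nonempty, and for all $\theta$ and $a\ne b$,*
$$|\hat q(a,b)-q(a,b)|\le\varepsilon,\qquad|\hat q_\theta(a,b)-q_\theta(a,b)|\le\varepsilon.$$

*Proof.* By Lemma 3.1, all $|\mathcal K_\theta|$ are at least $\underline\nu k/2$, except with probability $e^{-\Omega(k)}$. Given such labels, $\hat q_\theta(a,b)$ is an average of $\Omega(k)$ independent variables bounded by $Z^2$, each with mean $q_\theta(a,b)$. Unconditionally, the same is true of $\hat q(a,b)$, with mean $q(a,b)$. By Lemma 3.1, each of these $O(n^2)$ averages errs by more than $\varepsilon$ with probability $e^{-\Omega(k\varepsilon^2)}=e^{-\Omega(n)}$. ∎

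### 3.3. Combinatorial properties

**Lemma 3.3 (Two facts about binary trees).** *Let $T\in\mathbb Y^{(n)}_{f,g}$.*

1. *Every vertex $v$ satisfies $\sum_{a\in X}2^{-h_T(v,a)}=\frac32$. In particular, every leaf $a$ satisfies $\sum_{b:\,b\ne a}2^{-h_T(a,b)}=\frac12$.*
2. *There is an ordering $a_1,\dots,a_n$ of the leaves with $\sum_{i=1}^nd_T(a_i,a_{i+1})\le4gn$, where $a_{n+1}=a_1$.*

*Proof.* (1) In a rooted tree where each vertex has zero or two children, the numbers $2^{-\text{depth}}$ sum to 1 over the leaves: they give the law of the endpoint of a descent by fair coin flips. Each branch at $v$ therefore contributes $\frac12$. An internal vertex has three branches. A leaf has one branch and contributes 1 itself.

(2) List the leaves in the order of a closed depth-first walk. This walk crosses each of the $2n-3$ edges twice. ∎

By (2), $q_\theta(a,b)\le e^{-fh_\theta(a,b)}\le\beta^{h_\theta(a,b)}$. Convexity of $x\mapsto x^p$ and Lemma 3.3(1) now give, for every leaf $a$,
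$$
q_\theta(a,b)^p\le2^{-h_\theta(a,b)},\qquad\sum_{b:\,b\ne a}q(a,b)^p\le\sum_\theta\nu_\theta\sum_{b:\,b\ne a}q_\theta(a,b)^p\le\frac12.\tag{6}
$$

**Lemma 3.4 (Typical mixtures are separated).** *Under any permutation-invariant measure $\lambda$ on $\mathcal M_n$, the mixture is separated except with probability at most $\Theta^2/(\kappa^pn)$.*

*Proof.* Fix $\theta\ne\theta'$. By invariance, $\mathbb E_\lambda R(T_\theta,T_{\theta'})$ does not change if $T_{\theta'}$ alone is relabelled by an independent uniform permutation. Lemma 3.3(1) says that $\sum_{a\ne b}2^{-h_T(a,b)}=n/2$ in every tree. Averaging over the permutation thus replaces each $2^{-h_{\theta'}(a,b)}$ by $\frac{n/2}{n(n-1)}$, and
$$\mathbb E_\lambda R(T_\theta,T_{\theta'})=\frac n2\cdot\frac{1}{2(n-1)}\le1.$$
Apply Markov's inequality and sum over the pairs $\theta\ne\theta'$. ∎

### 3.4. Large-tree concentration

Let $s\sim\mathcal D_\theta$ and $s'\sim\mathcal D_{\theta'}$ be independent. By (1),
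$$m_{\theta\theta'}:=\mathbb E\,\mathcal U(s,s')=\sum_{a\ne b}q(a,b)^p\,q_\theta(a,b)\,q_{\theta'}(a,b).$$

**Lemma 3.5 (Separation).** *In a separated mixture, $m_{\theta\theta}\ge7\kappa n$ for all $\theta$, and $m_{\theta\theta'}\le\kappa n$ for all $\theta\ne\theta'$.*

*Proof.* For the first bound, use $q\ge\underline\nu q_\theta$ and keep only the $n$ pairs given by Lemma 3.3(2) for $T_\theta$. By Jensen's inequality,
$$m_{\theta\theta}\ge\underline\nu^{\,p}\sum_{i=1}^ne^{-(p+2)d_\theta(a_i,a_{i+1})}\ge\underline\nu^{\,p}\,n\,e^{-4g(p+2)}=7\kappa n.$$
For the second, apply Hölder's inequality with weights $q^p$, followed by (6) and $q\le1$:
$$m_{\theta\theta'}\le\Big(\sum_{a\ne b}q^p\Big)^{1-1/p}\Big(\sum_{a\ne b}q^p\,q_\theta^p\,q_{\theta'}^p\Big)^{1/p}\le n^{1-1/p}R(T_\theta,T_{\theta'})^{1/p}\le\kappa n.\qquad∎$$

Call $F:[r]^X\to\mathbb R$ *$B$-Lipschitz* if changing one coordinate changes $F$ by at most $B$.

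**Lemma 3.6 (Lipschitz functions of a site).** *Let $T\in\mathbb Y^{(n)}_{f,g}$, let $s\sim\mathcal D_l[T,Q]$, and let $F$ be $B$-Lipschitz. Then for all $t>0$,*
$$\mathbb P\big[|F(s)-\mathbb EF(s)|\ge tn\big]\le2\exp\Big(-\frac{t^2n^{1/p}}{8pB^2}\Big).$$

*Proof.* Root $T$, and reveal the states of all its vertices one at a time, parents before children. Consider the martingale of conditional expectations of $F$. For a vertex $v$, put
$$\delta_v=\sum_{a\in X\text{ below or equal to }v}\beta^{h_T(v,a)}.$$
We claim that the increment at $v$ is at most $B\delta_v$ in absolute value.

Fix the states revealed before $v$, and consider two possible states at $v$. Continue the process from both, coupling the two copies edge by edge. If the copies agree at the parent, give the child the same state in both. Otherwise use an optimal coupling, under which they disagree at the child with probability at most $\beta$, by (2). Only $v$ and its descendants can disagree, and a leaf $a$ among them does so with probability at most $\beta^{h_T(v,a)}$. The two conditional expectations of $F$ therefore differ by at most $B\delta_v$. The previous value of the martingale is an average of such conditional expectations, so the claim follows.

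A leaf has at most one ancestor at each distance, and $\beta=2^{-1/p}\le1-\frac1{2p}$. Hence
$$\sum_v\delta_v\le\frac n{1-\beta}\le2pn.$$
Also, by Hölder's inequality and Lemma 3.3(1),
$$\delta_v\le n^{1-1/p}\Big(\sum_{a\in X}2^{-h_T(v,a)}\Big)^{1/p}\le2n^{1-1/p}.$$
Thus $\sum_v\delta_v^2\le4pn^{2-1/p}$, and Lemma 3.1 completes the proof. ∎

**Lemma 3.7 (Concentration of $\mathcal U$).** *Let the mixture be separated, and let $s\sim\mathcal D_\theta$ and $s'\sim\mathcal D_{\theta'}$ be independent. Except with probability $\exp(-\Omega(n^{1/p}))$,*
$$\mathcal U(s,s')>5\kappa n\ \text{ if }\theta=\theta',\qquad\mathcal U(s,s')<3\kappa n\ \text{ if }\theta\ne\theta'.$$

*Proof.* By (6), the terms of (3) that involve a given leaf have total weight at most 1. So $\mathcal U$ is $2Z^4$-Lipschitz in each of its two arguments. The average $G(s')=\mathbb E[\mathcal U(s,s')\mid s']$ is then $2Z^4$-Lipschitz as well.

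Apply Lemma 3.6 with $t=\kappa$ twice: to $\mathcal U(\cdot,s')$ conditionally on $s'$, and to $G$. Except with the stated probability,
$$|\mathcal U(s,s')-G(s')|<\kappa n\qquad\text{and}\qquad|G(s')-m_{\theta\theta'}|<\kappa n.$$
Now use Lemma 3.5. ∎

## 4. Constructing the clustering statistic from data

### 4.1. Clustering algorithm

1. Compute $\hat q(a,b)$ for all $a\ne b$. Let $\hat{\mathcal U}$ be the statistic (3) with $\hat q$ in place of $q$.
2. Join two distinct sites $i,j\in[k]$ whenever $\hat{\mathcal U}(s^i,s^j)>4\kappa n$.
3. Return the connected components of the resulting graph.

### 4.2. Analysis of the clustering algorithm

**Lemma 4.1 (Clustering the sites).** *For a separated mixture, the algorithm returns the partition $\{\mathcal K_1,\dots,\mathcal K_\Theta\}$, except with probability $\exp(-\Omega(n^{1/p}))$.*

*Proof.* Condition on the labels and apply Lemma 3.7 to each pair of distinct sites. There are only polynomially many pairs. So, except with probability $\exp(-\Omega(n^{1/p}))$, its conclusion holds for all of them, and the conclusion of Lemma 3.2 holds too.

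On this event $|\hat q^{\,p}-q^p|\le p2^{p-1}\varepsilon$ for every pair of leaves. Since $\varepsilon\le n^{-2}$,
$$\max_{s,s'}|\hat{\mathcal U}(s,s')-\mathcal U(s,s')|\le p2^{p-1}Z^4<\kappa n.$$
This bound is uniform in $s,s'$, so it does not matter that $\hat q$ was computed from the sites being classified. It follows that $i$ and $j$ are joined exactly when $N^i=N^j$. ∎

## 5. Tree reconstruction

What remains is the classical problem for a single tree. We include a proof to keep the paper self-contained.

**Lemma 5.1 (Reconstruction from correlations).** *For large $n$, the topology of any $T\in\mathbb Y^{(n)}_{f,g}$ can be computed in polynomial time from estimates of the numbers $q_T(a,b)=e^{-d_T(a,b)}$, $a\ne b$, each with error at most $\varepsilon$.*

*Proof.* Put $\eta=n^{-6g}$. Any two vertices $u,v$ with $h_T(u,v)\le2\log_2n+2$ satisfy $q_T(u,v)\ge\eta$.

The algorithm keeps a set $S$ of leaves and, for each $a\in S$, a rooted tree $C_a$ containing $a$, with root $x_a$ and $|C_a|$ leaves. Initially $S=X$ and $C_a=\{a\}$. For distinct $a,b\in S$, define
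$$\Gamma(a,b)=f\eta^2q_T(a,b)-\max_{c,c'}\big|q_T(a,c)q_T(b,c')-q_T(a,c')q_T(b,c)\big|,$$
where $c,c'$ range over distinct elements of $S\setminus\{a,b\}$. Let $\hat\Gamma$ be the same expression computed from the estimates. Each of the two products changes by at most $3\varepsilon$, and $f\eta^2\le1$. Hence, for large $n$,
$$|\hat\Gamma-\Gamma|\le7\varepsilon<\tfrac12f\eta^3.\tag{7}$$

While $|S|\ge4$, choose a pair $a,b$ maximizing $\hat\Gamma$, named so that $|C_a|\le|C_b|$. Attach $C_a$ and $C_b$ to a new root, call the result $C_a$, and delete $b$ from $S$. When $|S|=3$, attach the three trees to a common vertex. This takes polynomial time.

We prove the following invariant. The $C_a$ are disjoint pendant subtrees of $T$ that cover $X$, and $h_T(a,x_a)\le\log_2|C_a|$.

Given the invariant, pruning each $C_a$ to its root leaves a binary tree $T'$ whose leaves are the $x_a$. Call $a,b\in S$ *siblings* if $x_a,x_b$ have a common neighbour in $T'$. Merging siblings preserves the invariant, because $1+\log_2|C_a|\le\log_2(|C_a|+|C_b|)$. So it suffices to show that the chosen pair are siblings. There are two cases.

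*Siblings.* Here $h_T(a,b)\le2\log_2n+2$, so $q_T(a,b)\ge\eta$. Every path from $a$ or $b$ to $S\setminus\{a,b\}$ passes through the common neighbour, so all the differences in $\Gamma$ vanish. Thus $\Gamma(a,b)\ge f\eta^3$.

*Non-siblings.* The path from $x_a$ to $x_b$ contains two internal vertices $u,u'$ of $T'$, in that order. The branch of $T'$ that leaves this path at $u$ is binary with at most $n$ leaves. It therefore has a leaf $x_c$ within $1+\log_2n$ edges of $u$, and so $q_T(u,c)\ge\eta$. Choose $c'$ in the same way at $u'$. Then
$$
\begin{aligned}
q_T(a,c)q_T(b,c')-q_T(a,c')q_T(b,c)&=q_T(a,b)\,q_T(u,c)\,q_T(u',c')\cdot2\sinh d_T(u,u')\\
&\ge2f\eta^2q_T(a,b).
\end{aligned}
$$
Thus $\Gamma(a,b)<0$.

A binary tree always has a pair of siblings. By (7), the maximizer of $\hat\Gamma$ is such a pair. ∎

## 6. Proof of main theorems

Let $A_n$ be the set of separated mixtures in $\mathcal M_n$ if $n\ge n_0$, and let $A_n=\varnothing$ otherwise. Here $n_0$ is chosen so that the lemmas above apply and the failure probability in the next proof is below $\frac12$. Membership in $A_n$ depends only on the topologies, so $A_n$ is Borel.

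*Proof of Theorem 3.* Part 1 is Lemma 3.4.

For part 2, run the clustering algorithm. Within each returned class, average $\sigma_a^i\sigma_b^i$ for all $a\ne b$, and pass these averages to the algorithm of Lemma 5.1. Except with probability $\exp(-\Omega(n^{1/p}))$, the conclusions of Lemmas 3.2 and 4.1 both hold. The classes are then the sets $\mathcal K_\theta$, and the averages are the $\hat q_\theta$, which are within $\varepsilon$ of the $q_\theta$. So every topology is recovered.

The running time is polynomial in $n$ and $k$. All comparisons have inverse-polynomial slack, so arithmetic with $O(\log n)$ bits suffices. ∎

*Proof of Theorem 1.* Part 1 is again Lemma 3.4. Two mixtures in $\bigcup_nA_n$ with the same site distribution have the same $n$, and the output of the algorithm has the same law under both. Each mixture's unordered list of topologies is output with probability greater than $\frac12$. The two lists therefore coincide. ∎

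*Proof of Theorem 2.* For each $s'$, let $E_{s'}=\{s:\mathcal U(s,s')>4\kappa n\}$. Averaging over $s'\sim\mathcal D_\theta$ and applying Lemma 3.7 gives
$$\|\mathcal D_\theta-\mathcal D_{\theta'}\|_{\rm TV}\ge\mathbb E\big[\mathcal D_\theta(E_{s'})-\mathcal D_{\theta'}(E_{s'})\big]\ge1-\exp(-\Omega(n^{1/p})).\qquad∎$$

## 7. Concluding remarks

- The sets $A_n$ above differ from those of [15], which are defined through the success probability of the random sparsification. Here they are given by the single inequality $R(T_\theta,T_{\theta'})\le\kappa^pn$. The overlap of two trees never exceeds $n/8$, so the condition allows a small constant fraction of the largest possible overlap.
- The algorithm uses $Q$, $f$, $g$ and $\underline\nu$, but not $\Theta$. The number of components is read off from the clustering.
- We have not optimized the sequence length. As in [15], mixtures of very similar topologies fall outside the theorems.
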